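\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{{\rm i}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Sharp time scales for non-Gaussian limits of a tracer in an incompressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a tracer carried by a stationary, divergence free random field of amplitude $\eps$, with a power-law spectrum for which the Taylor--Kubo integral diverges. Using only the covariance of the field, we show that on the time scales $\eps^{-\gamma}$, with $\gamma$ below an explicit threshold, the trajectory has the same scaling limit as the time integral of the velocity at a fixed point. The threshold is optimal for all values of the spectral parameters. For reversible Markovian fields it is enough that the Kubo number be small. In particular, the Rosenblatt type limit of Komorowski and Talarczyk extends to Hermite type limits of every order and, in a part of the parameter range, to fields that are not small.
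\end{abstract}

\section{Introduction}

The position of a passive tracer in a random flow solves the equation
\begin{equation}\label{ode}
\frac{dx(t)}{dt}=\eps V(t,x(t)),\qquad x(0)=0.
\end{equation}
Here $\eps>0$, $d\ge2$, and $V$ is an $\R^d$-valued random field on $\R^{1+d}$ that is centered, stationary and divergence free. If $V$ mixes fast enough in time, then for small $\eps$ the tracer diffuses on the time scale $\eps^{-2}$, see \cite{Kh}. Its diffusivity is given by the Taylor--Kubo integral, that is, the time integral of the covariance of $V(\cdot,0)$.

A standard model with slowly decaying correlations has the covariance
\begin{equation}\label{cov}
R(t,x)=\int_{\R^d}e^{\ii k\cdot x}e^{-r(|k|)|t|}\,\Gamma(k)\,\frac{a(|k|)\,dk}{|k|^{d+2\alpha-2}},\qquad \Gamma(k):={\rm Id}-\frac{k\otimes k}{|k|^2},
\end{equation}
where $a(\cdot)$ is a cut-off and $r(\xi)$ behaves like $\xi^{2\beta}$. We are concerned with the range
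\begin{equation}\label{range}
\alpha<1,\qquad \alpha+\beta>1,
\end{equation}
in which the energy is finite and the Taylor--Kubo integral is not. The \emph{frozen path} $\eps\int_0^tV(s,0)ds$ is then of size $\eps t^H$, with $H=(\alpha+2\beta-1)/(2\beta)\in(1/2,1)$.

For Gaussian fields, Fannjiang and Komorowski \cite{FK1} proved that on the time scale $\eps^{-1/H}$ the tracer converges to a fractional Brownian motion. Conditions for the frozen path approximation in Gaussian flows were studied further in \cite{FK2}. According to the phase diagram of Fannjiang \cite{F}, it should need no small parameter in these flows when $\alpha+2\beta<2$. Superdiffusive bounds and fractional Brownian limits for related Gaussian models can be found in \cite{KO,KR}, and a recent account of the subject in \cite{K}.

Komorowski and Talarczyk \cite{KT} asked what happens for non-Gaussian fields with a covariance of this kind. They considered a particular field, quadratic in an Ornstein--Uhlenbeck field, and showed that on the scale $\eps^{-1/H}$ the limit is a process of Rosenblatt type \cite[Theorem 2.3]{KT}. Their proof computes moments by diagram expansions. They also conjectured that, for a natural coupling, the convergence holds in every $L^q$, and proved this when $\alpha+\beta/2>1$ \cite[Remark 4.6]{KT}. Limits driven by Hermite processes have also been obtained for equations forced by functions of a fractional Ornstein--Uhlenbeck process \cite{GL}.

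In the present paper we treat all fields with a given covariance, and we determine for how long the tracer follows the frozen path. Let
\[
\theta_0:=H-\frac1{2\beta},\qquad \theta:=\max\{\theta_0,\,2H(1-H)\}<H.
\]
Our main result, see Theorems \ref{thm:main} and \ref{thm:sharp}, is the following. \emph{The frozen path approximation holds on the time scale $T=\eps^{-\gamma}$ for every stationary field with the covariance \eqref{cov} if and only if $\gamma<1/\theta$.} No Gaussian structure, Markov property, mixing or moment above the second is required. Thus in this range the scaling limit of the tracer, Gaussian or not, is that of the frozen path.

One might expect the right condition to be the smallness of the Kubo number $\eps T^{\theta_0}$, the ratio of the displacement $\eps T^H$ to the size $T^{1/(2\beta)}$ of the eddies whose lifetime is $T$. By the above, this is false when $\theta_0<2H(1-H)$. We show that it is true for all reversible Markovian fields (Theorem \ref{thm:rev}). For example, take $\alpha=1/2$ and $\beta=1$. The scale considered in \cite{KT} is $\gamma=4/3$, the range valid for all fields is $\gamma<8/3$, and for reversible fields it is $\gamma<4$.

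As an application we obtain limits in every Wiener chaos (Theorem \ref{thm:herm}). For the field of \cite{KT} we find the exact order of the $L^q$ error, which proves the conjecture mentioned above. When $\alpha+2\beta<2$ we get the Rosenblatt type limit with $\eps$ fixed.

As for the proofs, we compare the errors of the approximation at times $t$ and $2t$. The dyadic summation is that of Young integration and the sewing lemma \cite{G}, applied to the time integral of the field as in \cite{CG}. Two devices allow us to work with second moments only. The field at the random position of the tracer is controlled by a maximal function, as in the work of Crippa and De Lellis \cite{CD}. Moreover, the trajectory is split into an $L^2$ part and an $L^1$ error, and the latter re-enters the estimate only through its square root. The counterexample is a lacunary sum of waves that generate a Stokes drift, and we analyze it by classical Hamiltonian averaging \cite{AKN}. In the reversible case we use forward and backward martingales, an idea of Lyons and Zheng \cite{LZ} that is a standard source of bounds for additive functionals, see \cite[Chapter 2]{KLO}.

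Section \ref{sec2} contains the assumptions and the statements. In Section \ref{sec3} we prove two facts about the field seen from the tracer. The four theorems are proved in Sections \ref{sec4}--\ref{sec7}.

\section{Preliminaries and formulation of the main results}\label{sec2}

\subsection{Some basic notation}

We write $f\preceq g$ if $f\le Cg$ with a constant that does not depend on $\eps$ or on the time and length scales involved. We write $f\approx g$ if $f\preceq g\preceq f$. The norm of $L^p(\bbP)$ is $\|\cdot\|_p$.

We always assume \eqref{range}. The function $a\ge0$ is continuous and compactly supported on $[0,\infty)$, with $a_0:=a(0)>0$. We fix $\xi_0\in(0,1/3]$ such that $a>0$ on $[0,3\xi_0]$. The function $r$ is continuous, $r(\xi)\approx\xi^{2\beta}$, and $r(\xi)/\xi^{2\beta}\to r_0>0$ as $\xi\to0$. Besides $H,\theta_0,\theta$ we use the exponents
\[
\delta:=\frac1{2H}\in(1/2,1),\qquad \nu:=\alpha+\beta-1=\beta(2H-1)>0.
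\]
Since $\theta_0-2H(1-H)=H(\nu-\delta)/\beta$, we have $\theta=\theta_0$ exactly when $\nu\ge\delta$.

\subsection{Velocity field}

Let $(\tau_{t,x})_{(t,x)\in\R^{1+d}}$ be a jointly measurable group of measure preserving transformations of $(\Omega,\mathcal V,\bbP)$, strongly continuous on $L^2(\bbP)$. We identify a random element $f$ with the stationary field $f(t,x):=f\circ\tau_{t,x}$, and $\nabla$ is the gradient in $x$.

Let $\Pi(dk)$ be the spectral resolution of the spatial shifts, so that $f(0,x)=\int e^{\ii k\cdot x}\Pi(dk)f$ for $f\in L^2(\bbP)$. If the spectrum of $f$ is bounded, or more generally if the measure $\|\Pi(dk)f\|_2^2$ has all moments, then by the Sobolev embedding $f$ has a version that is smooth in $x$. We always use this version. It satisfies $\|\nabla f\|_2^2=\int|k|^2\|\Pi(dk)f\|_2^2$.

For a stationary vector field $V$ put
\[
A_t:=\int_0^tV(s,0)\,ds,\qquad \mu_t(dk):=\|\Pi(dk)A_t\|_2^2.
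\]
Our hypotheses are as follows.
\begin{itemize}
\item[(V1)] The realizations of $V$ are $C^1$ and divergence free in $x$, and
\[
\E\sup_{|x|\le1}\left(|V(0,x)|^2+|\nabla V(0,x)|^2\right)<\infty.
\]
\item[(V2)] For $t>0$ and $0<\xi\le1$,
\[
\mu_t(\R^d)\preceq t^{2H},\qquad \mu_t(|k|>\xi)\preceq t\,\xi^{-2\nu},\qquad \int_{|k|>1}|k|^2\mu_t(dk)\preceq t.
\]
\end{itemize}

\begin{remark}\label{rem:cov}
Every stationary field with the covariance \eqref{cov} satisfies both hypotheses. Indeed, its spectrum is bounded, its divergence has variance zero, and
\[
\mu_t(dk)\preceq\min\{t^2,t|k|^{-2\beta}\}\,a(|k|)|k|^{2-2\alpha-d}dk.
\]
The field of \cite{KT} satisfies them too, see Theorem \ref{thm:herm}.
\end{remark}

The next hypothesis is not needed for the main theorem.
\begin{itemize}
\item[(V3)] $V(0,0)$ is a function of a random element $\zeta$ such that $(\zeta(t,0))_{t\in\R}$ is a reversible Markov process. The state space carries a measurable action of $\R^d$, and $\zeta(0,x)$ is the image of $\zeta$ under the action of $x$.
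\end{itemize}

\subsection{Statement of the main results}

Under (V1) the solution of \eqref{ode} exists for all times, see Proposition \ref{prop:shift}. For a time scale $T$ define
\[
X_{\eps,T}(t):=\frac{x(Tt)}{\eps T^H},\qquad Y_T(t):=\frac1{T^H}\int_0^{Tt}V(s,0)\,ds .
\]
The scaling of \cite{FK1,KT} is $\eps T^H=1$. Convergence in law refers to the space $C([0,\infty);\R^d)$. Let
\[
\cR(\eps,T):=\begin{cases}(\eps T^\theta)^\delta,&\nu\ne\delta,\\ (\eps T^\theta)^\delta\log T,&\nu=\delta.\end{cases}
\]

\begin{thm}\label{thm:main}
Assume {\rm(V1)} and {\rm(V2)}. For $T\ge2$ and $\eps T^\theta\le1$ we have
\begin{equation}\label{main1}
\E|X_{\eps,T}(1)-Y_T(1)|\preceq\cR(\eps,T).
\end{equation}
If $T\to\infty$ and $\cR(\eps,T)\to0$, then
\begin{equation}\label{main2}
\E\sup_{0\le t\le t_*}|X_{\eps,T}(t)-Y_T(t)|\to0\qquad\text{for every }t_*>0.
\end{equation}
In this case the laws of $X_{\eps,T}$ are tight. They converge if and only if the laws of $Y_T$ do, and the limits are equal.
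\end{thm}

The exponent $\theta$ cannot be lowered for any value of the parameters.

\begin{thm}\label{thm:sharp}
Let $R$ be given by \eqref{cov}.
\begin{itemize}
\item[(i)] There is a stationary isotropic field with covariance $R$ such that $Y_T$ converges in law to a non-zero process as $T\to\infty$, while for every $\gamma>1/\theta$ the laws of $X_{\eps,\eps^{-\gamma}}(1)$ are not tight as $\eps\to0$.
\item[(ii)] There are a stationary isotropic field with covariance $R$ and $t>0$ such that, for $T=\eps^{-1/\theta}$, the difference $X_{\eps,T}(t)-Y_T(t)$ does not tend to $0$ in probability as $\eps\to0$.
\end{itemize}
\end{thm}

These theorems and Remark \ref{rem:cov} give the following.

\begin{corollary}
Let $T=\eps^{-\gamma}$, $\gamma>0$, and $\eps\to0$. Then \eqref{main2} holds for every stationary field with the covariance \eqref{cov} if and only if $\gamma<1/\theta$.
\end{corollary}

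For reversible fields only the Kubo number $\lambda:=\eps T^{\theta_0}$ matters. Let $\Lambda(\lambda):=1$ for $\lambda>1$, and for $0<\lambda\le1$ let
\[
\Lambda(\lambda):=\begin{cases}\lambda^{\min\{\nu,1\}},&\nu\ne1,\\ \lambda\sqrt{\log(e/\lambda)},&\nu=1.\end{cases}
\]

\begin{thm}\label{thm:rev}
Assume {\rm(V1)--(V3)}. For all $\eps>0$ and $T\ge1$,
\begin{equation}\label{rev1}
\E\sup_{0\le t\le1}|X_{\eps,T}(t)-Y_T(t)|\preceq\Lambda(\lambda).
\end{equation}
Hence \eqref{main2} holds whenever $T\to\infty$ and $\lambda\to0$. If $\alpha+2\beta<2$, this includes the case of a fixed $\eps$.
\end{thm}

We now describe fields with non-Gaussian limits. Let $W_1,\dots,W_J$ be independent space-time white noises with the symmetry $W_j(ds,-dk)=W_j(ds,dk)^*$, as in \cite[Section 2.2]{KT}. Fix an integer $m\ge1$ and a real function $\phi\in L^1(\R)\cap L^2(\R)$ with $\int\phi^2=1$. Consider the Gaussian field $u=(u_1,\dots,u_J)$,
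\[
u_j(t,x):=\int_{\R^{1+d}}e^{\ii k\cdot x}\,\phi\big(r(|k|)(t-s)\big)\sqrt{r(|k|)a(|k|)}\;|k|^{\frac{1-\alpha}m-\frac d2}\,W_j(ds,dk).
\]
Let $F:\R^J\to\R^d$ be smooth, with all derivatives of polynomial growth. For ${\bf j}=(j_1,\dots,j_n)$ put $c_{\bf j}:=\E[\partial_{j_1}\cdots\partial_{j_n}F(u(0,0))]/n!$. We assume that $F$ has Hermite rank $m$. This means that $c_{\bf j}=0$ for $0\le n<m$, and $c_{\bf j}\ne0$ for some ${\bf j}$ of length $m$. The velocity is the divergence free part of $F(u)$,
\begin{equation}\label{VF}
V:=\int\Gamma(k)\,\Pi(dk)F(u).
\end{equation}
Define, by multiple Wiener--It\^o integrals,
\begin{equation}\label{X}
X(t):=\sum_{j_1,\dots,j_m}\int\Gamma(k_1+\dots+k_m)\,c_{\bf j}\left\{\int_0^t\prod_{i=1}^mE_\infty(s-s_i,k_i)\,ds\right\}\prod_{i=1}^mW_{j_i}(ds_i,dk_i),
\end{equation}
where $E_\infty(s,k):=\sqrt{a_0r_0}\,\phi(r_0|k|^{2\beta}s)\,|k|^{\beta+(1-\alpha)/m-d/2}$. The field and the limit process of \cite{KT} correspond to $m=2$, $J=d$, $F_j(u)=u_j^2-\E u_j^2$ and
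\begin{equation}\label{OU}
\phi(s)=e^{-s/2}1_{[0,\infty)}(s).
\end{equation}

\begin{thm}\label{thm:herm}
Let $V$ be given by \eqref{VF}.
\begin{itemize}
\item[(i)] Hypotheses {\rm(V1)} and {\rm(V2)} hold, and $X_{\eps,T}$ converges in law to $X$ whenever $T\to\infty$ and $\cR(\eps,T)\to0$.
\item[(ii)] If $\phi$ is given by \eqref{OU}, then {\rm(V3)} holds, and $X_{\eps,T}$ converges in law to $X$ whenever $T\to\infty$ and $\lambda\to0$.
\item[(iii)] Assume \eqref{OU}, and that $c_{\bf j}=0$ unless ${\bf j}$ has length $m$. There are $c,T_0>0$ such that for $T\ge T_0$ and $\eps T^H\ge1$ the error $\mathcal D:=\sup_{t\le1}|X_{\eps,T}(t)-Y_T(t)|$ satisfies
\[
\bbP\big(\mathcal D\ge c\Lambda(\lambda)\big)\ge c,\qquad \|\mathcal D\|_q\approx\Lambda(\lambda)\quad\text{for each }q\in[1,\infty).
\]
\end{itemize}
\end{thm}

\begin{remark}
The process $X$ is a non-zero element of the $m$-th Wiener chaos, so it is not Gaussian for $m\ge2$. Being the limit of $Y_T$, it is $H$-self-similar with stationary increments. The case of a linear $F$ with \eqref{OU} is the Gaussian model of \cite{FK1,FK2}.
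\end{remark}

\begin{remark}
In \cite{KT} the scaled trajectory and the frozen path are realized, for all $\eps$, over one white noise. Their joint law is that of $(X_{\eps,T},Y_T)$ with $\eps T^H=1$, and the frozen path converges to $X$ in $L^q$ at each time \cite[Lemma 4.1 and Proposition 4.4]{KT}. In this scaling $\lambda=\eps^{\delta/\beta}\to0$. So part (iii) proves the $L^q$ convergence conjectured in \cite[Remark 4.6]{KT}, in the whole range \eqref{range}.
\end{remark}

\begin{remark}
Some questions remain open. We do not know the optimal logarithmic factor on the curve $\nu=\delta$; it plays no role for power-law scalings. The fields in Theorem \ref{thm:sharp} are not ergodic, and we do not know whether ergodicity enlarges the range when $\nu<\delta$. Finally, Theorem \ref{thm:herm}(iii) shows that the condition $\lambda\to0$ in Theorem \ref{thm:rev} cannot be relaxed, but we do not identify the limit law when it fails.
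\end{remark}

\section{An interlude on the Lagrangian shift}\label{sec3}

In this section we assume only (V1). The first result is essentially due to Port and Stone \cite{PS}. We give a proof because we impose no growth condition on the realizations.

\begin{proposition}\label{prop:shift}
Almost surely $x(t)$ is defined for all $t\in\R$. The maps $\Theta_t:=\tau_{t,x(t)}$ form a group of measure preserving transformations, and $x(t+s)=x(t)+x(s)\circ\Theta_t$.
\end{proposition}

\begin{proof}
By (V1) the equation is locally well posed in the sense of Carath\'eodory. Fix $t$. Let $G$ be the set of starting points $z$ whose solution exists up to time $t$, and let $\Phi(z)$ be its position at that time. By Liouville's theorem $\Phi$ is a volume preserving injection of $G$. For a random variable $f\ge0$ and a probability density $\chi$ on $\R^d$, stationarity gives
\begin{align*}
\E[f(t,\Phi(0));\,0\in G]&=\int\E[\chi(z+\Phi(0))f(t,\Phi(0));\,0\in G]\,dz\\
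&=\E\int_G\chi(\Phi(z))f(t,\Phi(z))\,dz\le\E f.
\end{align*}
Take $f=|V|$ and integrate in $t$. We see that the path has finite expected length on each bounded part of its interval of existence, so it does not explode. Now $\bbP\circ\Theta_t^{-1}\le\bbP$, and equality holds because both sides are probability measures. The remaining claims follow from uniqueness of solutions.
\end{proof}

In particular $\|\sup_{0\le s\le t}|x(s)|\|_2\le\eps t\|V\|_2$.

\begin{lemma}\label{lem:max}
Let $f$ be a random element of a separable Banach space such that $f(0,\cdot)$ is $C^1$. For $t\in\R$, $p\in[1,\infty)$ and $\ell>0$,
\begin{align}
\|f(t,x(t))-f(t,0)\|_p&\le C(d,p)\,\|x(t)\|_{2p}\|\nabla f\|_{2p},\label{max1}\\
\|f(t,x(t))-f(t,0)\|_1&\le C(d)\,\big\|\min\{1,|x(t)|/\ell\}\big\|_2\big(\|f\|_2+\ell\|\nabla f\|_2\big).\label{max2}
\end{align}
\end{lemma}

\begin{proof}
Let $f^*$ be the supremum of the averages of $|\nabla f(0,\cdot)|$ over balls centered at $0$. Wiener's maximal ergodic theorem \cite{W} gives $\|f^*\|_{2p}\le C(d,p)\|\nabla f\|_{2p}$. We also have the classical pointwise inequality, see \cite{Ha,CD},
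\[
|f(t,z)-f(t,0)|\le C(d)|z|\big(f^*(t,z)+f^*(t,0)\big).
\]
(For Banach valued $f$ apply it to linear functionals of $f$.) With $g:=|f|+C(d)\ell f^*$ it follows that
\[
|f(t,z)-f(t,0)|\le\min\{1,|z|/\ell\}\big(g(t,z)+g(t,0)\big).
\]
Put $z=x(t)$ in both estimates, and use H\"older's inequality and Proposition \ref{prop:shift}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec4}

\subsection{Outline of the proof}

Let $y(t):=\eps A_t$ be the frozen path and $e(t):=x(t)-y(t)$ the error. Note that $A_t(t,z)=\int_t^{2t}V(s,z)ds$. Proposition \ref{prop:shift} yields the doubling identity
\begin{equation}\label{double}
e(2t)=e(t)+e(t)\circ\Theta_t+\eps\Delta_t,\qquad \Delta_t:=A_t(t,x(t))-A_t(t,0).
\end{equation}
Define $Z_t$ for $t\ge1$ by
\[
Z_t:=|e(t)|\quad(1\le t<2),\qquad Z_{2t}:=Z_t+Z_t\circ\Theta_t+\eps|\Delta_t|.
\]
Then $|e(t)|\le Z_t$. The function $w(t):=t^{-1}\E Z_t$ is finite and satisfies
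\begin{equation}\label{wrec}
w(2t)=w(t)+\frac{\eps}{2t}\|\Delta_t\|_1.
\end{equation}
The main estimate bounds $\Delta_t$ in terms of $\sqrt{w(t)}$. Below, $\ell$ runs over $1,2,4,\dots$ and
\[
\sigma_\ell(t):=\min\{\ell^\nu,t^{H-1/2}\}.
\]

\begin{lemma}\label{lem:delta}
For $t\ge1$,
\[
\|\Delta_t\|_1\preceq t^{1/2}\sum_\ell\sigma_\ell(t)\left[\min\Big\{1,\frac{\eps t^H}\ell\Big\}+\Big(\frac{t\,w(t)}\ell\Big)^{1/2}\right].
\]
\end{lemma}

Summing \eqref{wrec} then leads to a quadratic inequality, and to the following bound, which implies \eqref{main1}.

\begin{proposition}\label{prop:Z}
If $T\ge2$ and $\eps T^\theta\le1$, then $\E Z_T\preceq\eps T^H\cR(\eps,T)$.
\end{proposition}

In the last step we pass from fixed times to the supremum.

\subsection{Proof of Lemma \ref{lem:delta}}

Let $A_t^1:=\Pi(|k|>1)A_t$, and $A^\ell_t:=\Pi(1/\ell<|k|\le2/\ell)A_t$ for $\ell\ge2$. These fields are $C^1$ in $x$, and by (V2)
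\begin{equation}\label{blocks}
\|A^\ell_t\|_2+\ell\|\nabla A^\ell_t\|_2\preceq t^{1/2}\sigma_\ell(t).
\end{equation}
The expansion $A_t=\Pi(\{0\})A_t+\sum_\ell A_t^\ell$ converges in $L^2$, and so it does after composition with $\Theta_t$. Its first term is constant in space and does not contribute to $\Delta_t$. Since $x=y+e$ and $\min\{1,s\}^2\le s$ for $s\ge0$,
\[
\big\|\min\{1,|x(t)|/\ell\}\big\|_2\le\min\{1,\|y(t)\|_2/\ell\}+\big(\E|e(t)|/\ell\big)^{1/2}.
\]
Here $\|y(t)\|_2\preceq\eps t^H$ and $\E|e(t)|\le tw(t)$. It remains to apply \eqref{max2} and \eqref{blocks} to each $A^\ell_t$. \qed

\subsection{Proof of Proposition \ref{prop:Z}}

Write $T=2^Nt_0$ with $t_0\in[1,2)$, and let $t_i:=2^it_0$. Estimate \eqref{max1} with $f=V$ gives $w(t_0)\preceq\eps^2$. By \eqref{wrec} the sequence $w(t_i)$ is non-decreasing. Summing \eqref{wrec} and using Lemma \ref{lem:delta} we get
\[
w(T)\preceq\eps^2+P+Q\sqrt{w(T)},\qquad\text{hence}\qquad w(T)\preceq\eps^2+P+Q^2,
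\]
where
\[
P:=\eps\sum_\ell\sigma_\ell(T)\sum_{i<N}t_i^{-1/2}\min\Big\{1,\frac{\eps t_i^H}\ell\Big\},\qquad Q:=\eps\sum_{i<N}\Sigma_{1/2}(t_i),
\]
and, for $p>0$,
\[
\Sigma_p(t):=\sum_\ell\ell^{-p}\sigma_\ell(t)\preceq
\begin{cases}1,&\nu<p,\\ \log(2t),&\nu=p,\\ t^{(\nu-p)/(2\beta)},&\nu>p.\end{cases}
\]

Since $H>1/2$, the terms of the inner sum in $P$ grow geometrically as long as $t_i\le(\ell/\eps)^{1/H}$, and decay geometrically afterwards. That sum is therefore $\preceq(\eps/\ell)^\delta$, and
\[
\frac{TP}{\eps T^H}\preceq\eps^\delta T^{1-H}\Sigma_\delta(T)\preceq\cR(\eps,T).
\]
In the last step we used $1-H=\delta\cdot2H(1-H)$ if $\nu\le\delta$, and $1-H+(\nu-\delta)/(2\beta)=\delta\theta_0$ if $\nu>\delta$. Next,
\[
\frac{T(\eps^2+Q^2)}{\eps T^H}\preceq
\begin{cases}\eps T^{1-H}\log^4T,&\nu\le1/2,\\ \eps T^{1-H+(2\nu-1)/(2\beta)}=\eps T^{\theta_0},&\nu>1/2.\end{cases}
\]
As $1-H<2H(1-H)$, in both cases this is $\preceq\eps T^\theta\le(\eps T^\theta)^\delta$. \qed

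\subsection{Tightness and the end of the proof}

Let $M_t:=\sup_{s\le t}|x(s)|$ for $1\le t<2$, and $M_{2t}:=|y(t)|+\max\{M_t,M_t\circ\Theta_t\}$. Proposition \ref{prop:shift} and the bound $|x(t)|\le|y(t)|+Z_t$ give, by induction,
\[
\sup_{s\le t}|x(s)|\le Z_t+M_t,\qquad t\ge1.
\]
Moreover $\|M_{2t}\|_2\le C\eps t^H+\sqrt2\|M_t\|_2$. Since $2^H>\sqrt2$, we obtain $\|M_t\|_2\preceq\eps t^H$. The same recursion shows that $M'_t:=\sup_{s\le t}|y(s)|$ satisfies $\|M'_t\|_2\preceq\eps t^H$.

Fix an integer $n\ge1$ and let $h:=T/n\ge2$. Then
\[
\sup_{s\le T}|e(s)|\le\sum_{0\le j<n}\big(|e(jh)|+Z_h\circ\Theta_{jh}\big)+\max_{0\le j<n}\big(M_h\circ\Theta_{jh}+M_h'\circ\tau_{jh,0}\big).
\]
The maximum has $L^2$ norm $\preceq\sqrt n\,\eps h^H$. Since $\cR$ increases in $T$, Proposition \ref{prop:Z} yields
\[
\E\sup_{t\le1}|X_{\eps,T}(t)-Y_T(t)|\preceq n\cR(\eps,T)+n^{1/2-H}.
\]
Passing to the limit and then letting $n\to\infty$ proves \eqref{main2} for $t_*=1$. For other $t_*$ replace $T$ by $t_*T$. Finally, $\E|Y_T(t)-Y_T(s)|^2\preceq|t-s|^{2H}$ by (V2). So the laws of $Y_T$ are tight by Kolmogorov's criterion, and the remaining assertions follow. \qed

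\section{Proof of Theorem \ref{thm:sharp}}\label{sec5}

\subsection{Construction of the field}

We use the following parameters, listed in the order of their choice: small constants $\varrho_0,\eta_0\in(0,1)$, an arbitrary sequence $\eta_n\in(0,\eta_0]$, and a decreasing sequence $\eps_n\le2^{-n}$. Each $\eps_n$ is taken sufficiently small given the preceding ones. In this section the constants in $\preceq$ do not depend on $n$, on $\eta_0$ or on the two sequences.

Define a frequency $\bar\omega_n$ and wave numbers $\bar k_n,\bar\kappa_n$ by
\[
\bar\omega_n=\bar k_n^{2\beta}=(\eps_n\bar\kappa_n)^{1/H},\qquad
\begin{cases}\bar\kappa_n=\xi_0,&\text{if }\nu\le\delta,\\ \bar k_n=\varrho_0\bar\kappa_n,&\text{if }\nu>\delta.\end{cases}
\]
In the second case $\bar\omega_n=(\eps_n/\varrho_0)^{1/\theta}$. Let $\varrho_n:=(\bar k_n/\bar\kappa_n)^{1+\nu}$ for $n\ge1$. If the $\eps_n$ are small enough, then
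\begin{equation}\label{par1}
\bar k_n\le\bar\kappa_n\le\xi_0,\qquad\varrho_n\le\varrho_0,\qquad \eps_n^{1/\theta}\le\bar\omega_n\le\eps_n,\qquad\bar\omega_{n+1}\le\bar\omega_n/4.
\end{equation}
Using $\bar k_n^\nu=\bar\omega_n^{H-1/2}$ one finds in both cases that
\begin{equation}\label{par2}
v_n:=\frac{\varrho_n\bar\omega_n}{\bar k_n}=\eps_n\bar\omega_n^{1/2}\bar\kappa_n^{-\nu}\approx\eps_n^{1+(1-H)/\theta}\ge\eps_n^{1+\delta}.
\end{equation}

Let $\omega_n,k_n,\kappa_n$ be uniformly distributed on $[\bar\omega_n,2\bar\omega_n]$, $[\bar k_n,2\bar k_n]$, $[\bar\kappa_n,2\bar\kappa_n]$, respectively. Let $\varphi_n^0,\psi_n^0$ be uniform on $[0,2\pi)$. All these variables are independent. Put
\begin{gather*}
\varphi_n:=\omega_nt+k_nx_2+\varphi_n^0,\qquad\psi_n:=\kappa_nx_1+\psi_n^0,\\
\Psi_n:=\frac{\eta_n\omega_n}{\eps_n\kappa_nk_n}(1+\varrho_n\cos\psi_n)\cos\varphi_n,\qquad U_n:=\nabla^\perp\Psi_n,
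\end{gather*}
where $\nabla^\perp:=(\partial_{x_2},-\partial_{x_1},0,\dots,0)$.

The field $U_n$ is a sum of three transversal plane waves of frequency $\omega_n$. One has phase $\varphi_n$, wave number $k_n$ and amplitude $\preceq\eta_n\bar\omega_n^{1/2}\bar k_n^{-\nu}$. The other two have phases $\varphi_n\pm\psi_n$, wave number $(\kappa_n^2+k_n^2)^{1/2}$ and amplitude $\preceq\eta_n\bar\omega_n^{1/2}\bar\kappa_n^{-\nu}$. In particular
\begin{equation}\label{Un}
\sup|U_n|\preceq\eta_n\bar\omega_n^{1-H}.
\end{equation}
Thus $U:=\sum_nU_n$ is smooth, bounded, stationary and divergence free. With $N_n:=n+1+\lceil1/\theta\rceil$ we can also arrange that
\begin{equation}\label{tail}
\sum_{j>n}\sup|U_j|\le\eps_n^{N_n},\qquad n\ge1.
\end{equation}
Let $\tilde U(t,x):=\mathsf OU(t,\mathsf O^{-1}x)$, where $\mathsf O$ is an independent, uniformly distributed orthogonal matrix.

Distinct waves are uncorrelated because of the random phases. The covariance of $\tilde U$ therefore equals
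\begin{equation}\label{isocov}
\tilde R(t,x)=\int_{(0,\infty)^2}\cos(\omega t)\left\{\frac1{d-1}\int_{\mathbb S^{d-1}}\cos(\xi\hat k\cdot x)\Gamma(\hat k)\,d\hat k\right\}\mathfrak m(d\omega,d\xi).
\end{equation}
Here $d\hat k$ is the uniform probability measure. The measure $\mathfrak m$ is obtained by placing half the squared amplitude of each wave at its frequency and wave number, and taking the expectation.

The variable $(\kappa_n^2+k_n^2)^{1/2}$ takes values in $[\bar\kappa_n,3\bar\kappa_n]$ and has density at most $3/\bar\kappa_n$. The intervals $[\bar\omega_n,2\bar\omega_n]$ are disjoint. By the bounds on the amplitudes, $\mathfrak m$ has a density $\preceq\eta_0^2\,\xi^{-1-2\nu}$, supported in $\{\xi\le3\xi_0,\ \omega\le2\xi^{2\beta}\}$. The covariance $R$ is also of the form \eqref{isocov}, with the density
\[
C(d)\,\frac{r(\xi)}{r^2(\xi)+\omega^2}\,a(\xi)\,\xi^{1-2\alpha},
\]
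which is $\succeq\xi^{-1-2\nu}$ on that set. So for small $\eta_0$ there is a centered, stationary, isotropic Gaussian field $G$ with covariance $2R-\tilde R$. We toss an independent fair coin and let $V=\tilde U$ or $V=G$ according to the outcome. Then $V$ is stationary and isotropic, and its covariance is $R$.

\subsection{Reduction to a drift estimate}

\begin{proposition}\label{prop:drift}
The parameters can be chosen so that, for some $c,C>0$ and all $n\ge2$, the solution of \eqref{ode} with $\eps=\eps_n$ satisfies, with probability at least $1/4$,
\[
|x(t)|\ge c\,\eta_n^2\,\eps_n^{1+(1-H)/\theta}\,t\qquad\text{for all }\ C\eta_n^{-1}\eps_n^{-1/\theta}\le t\le\eps_n^{-n}.
\]
\end{proposition}

Let us deduce the theorem. For (ii) take $\eta_n=\eta_0$ and $T=\eps_n^{-1/\theta}$. For fixed $t\ge C/\eta_0$ and large $n$ we get $\bbP(|X_{\eps_n,T}(t)|\ge c\eta_0^2t)\ge1/4$. On the other hand $\|Y_T(t)\|_2\preceq t^H$. Since $H<1$, Chebyshev's inequality gives (ii) for a large $t$.

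For (i) take $\eta_n=\eta_0/n$. If $\gamma>1/\theta$ and $n$ is large, then with probability at least $1/4$
\[
|X_{\eps_n,\eps_n^{-\gamma}}(1)|\ge c\,\eta_n^2\,\eps_n^{-(1-H)(\gamma-1/\theta)},
\]
and the right hand side tends to infinity. It remains to find the limit of $Y_T$. Each $U_n(\cdot,0)$ is a sinusoid of frequency $\omega_n$. By \eqref{Un}, \eqref{par1} and $\eta_n\to0$,
\[
T^{-H}\sup_{t\le T}\left|\int_0^t\tilde U(s,0)ds\right|\preceq\sum_n\eta_n\min\{(\bar\omega_nT)^{1-H},(\bar\omega_nT)^{-H}\}\to0,\qquad T\to\infty.
\]
Thus $Y_T\to0$ on the event $V=\tilde U$. On the complementary event $Y_T$ is Gaussian, and by the same bound $\tilde R$ does not contribute to its limiting covariance. The contribution of $2R$ converges to the covariance of a non-degenerate fractional Brownian motion of index $H$. This follows by the substitution $k\mapsto T^{-1/(2\beta)}k$ and dominated convergence. Hence $Y_T$ converges in law to this motion multiplied by an independent Bernoulli variable.

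\subsection{Averaging over the fast phases}

The trajectory in $\tilde U$ is a rotation of the trajectory in $U$, and the latter stays in the $(x_1,x_2)$ plane. So we consider $\dot x=\eps U(t,x)$ in the plane, with $\eps=\eps_n$, $n\ge2$, and we write $N=N_n$.

The vector $(\omega_1,\dots,\omega_{n-1})$ is bounded and has a bounded density. By a union bound, for a small $c_n>0$ the event
\[
\Omega_n:=\Big\{\Big|\sum_{j<n}p_j\omega_j\Big|\ge c_n|p|^{-n}\ \text{ for all }p\in\Z^{n-1}\setminus\{0\}\Big\}
\]
has probability at least $3/4$. We work on $\Omega_n$. By $C_n$ we denote deterministic constants that may depend on $n$ and $\eps_1,\dots,\eps_{n-1}$, but not on $\eps_n,\eps_{n+1},\dots$

\begin{lemma}\label{lem:avg}
There are a function $K=K(x_1,\varphi_n)$ with $|K|+|\nabla K|\le C_n$ and a curve $\tilde x(t)$ such that, for all $t$,
\[
|\tilde x(t)-x(t)|\le C_n\eps,\qquad\left|\dot{\tilde x}(t)-\nabla^\perp(\eps\Psi_n+\eps^2K)(t,\tilde x(t))\right|\le C_n\eps^N.
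\]
\end{lemma}

\begin{proof}
Let $\cB$ be the class of smooth functions of $(x_1,\varphi_1,\dots,\varphi_n)\in\R\times(\R/2\pi\Z)^n$ such that the function and each of its derivatives is bounded by a constant of the type $C_n$. We regard them as functions of $(t,x)$. Then
\[
\partial_t=D+\omega_n\partial_{\varphi_n},\qquad D:=\sum_{j<n}\omega_j\partial_{\varphi_j},\qquad\partial_{x_2}=\sum_{j\le n}k_j\partial_{\varphi_j}.
\]
We have $\Psi_j\in\cB$ for $j<n$, and $\nabla\Psi_n\in\cB$. Consider Hamiltonians of the form
\begin{equation}\label{ham}
\cH=\eps\Psi_n+\eps^2K+\eps^lf,
\end{equation}
where $K\in\cB$ depends on $(x_1,\varphi_n)$ only, and $f\in\cB$ has zero mean in $(\varphi_1,\dots,\varphi_{n-1})$. The Hamiltonian $\eps\sum_{j\le n}\Psi_j$ has this form with $l=1$. We show how to raise $l$ by one.

On $\Omega_n$ the equation $D\chi=f$ has a solution $\chi\in\cB$, given by a Fourier series. For fixed $t$ let $g_t^s$, $0\le s\le1$, be the flow of the field $\eps^l\nabla^\perp\chi(t,\cdot)$. It is induced by a flow on $\R\times(\R/2\pi\Z)^n$ whose generator has coefficients in $\eps^l\cB$. Hence composition with $g^s_t$ preserves $\cB$, and
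\begin{equation}\label{comp}
h\circ g^s_t-h\in\eps^l\cB\qquad\text{whenever }\nabla h\in\cB,
\end{equation}
uniformly in $s$. The area preserving substitution $x=g_t^1(x')$ turns the system with Hamiltonian $\cH$ into the system with Hamiltonian
\[
\cH'=\cH\circ g_t^1-\eps^l\int_0^1(\partial_t\chi)\circ g_t^s\,ds.
\]
We have $\nabla\cH\in\eps\cB$. Also $\partial_t\chi-f=\omega_n\partial_{\varphi_n}\chi\in\eps\cB$, by \eqref{par1}. So \eqref{comp} gives $\cH'-\eps\Psi_n-\eps^2K\in\eps^{l+1}\cB$. Moving the mean of this remainder into $\eps^2K$, we obtain \eqref{ham} with $l+1$ in place of $l$.

After $N-1$ steps we reach $l=N$. The resulting change of variables moves points by at most $C_n\eps$. Its Jacobian matrix and the inverse of that matrix are bounded by $C_n$. By \eqref{tail}, the fields $U_j$ with $j>n$ contribute at most $C_n\eps^N$ to the transformed equation.
\end{proof}

\subsection{Proof of Proposition \ref{prop:drift}}

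We drop the index $n$ from $\eta,\varrho,\omega,k,\kappa,\varphi,\psi$, and evaluate the phases along $\tilde x(t)$. The constants in $O(\cdot)$ are absolute.

The function $\cH:=\eps\Psi_n+\eps^2K$ satisfies $\partial_t\cH=(\omega/k)\partial_{x_2}\cH$. Hence $\psi-(\kappa k/\omega)\cH$ is a first integral of the field $\nabla^\perp\cH$. By Lemma \ref{lem:avg} its derivative along $\tilde x$ is at most $C_n\eps^N/\omega$ in absolute value. Let
\[
I:=\psi-\frac{\kappa k}\omega\,\eps\Psi_n=\psi-\eta(1+\varrho\cos\psi)\cos\varphi,\qquad I_0:=I(0).
\]
For $0\le t\le\eps^{-n}$ we get from \eqref{par1} and \eqref{par2}
\[
|I(t)-I_0|\le C_n\big(\eps^{N}t/\omega+\eps^2k/\omega\big)\le C_n\eps^{1-\delta}.
\]
By the same lemma, $\dot{\tilde x}_2$ differs from $(\eta\varrho\omega/k)\sin\psi\cos\varphi$ by at most $C_n\eps^2$. This is at most $C_n\eps^{1-\delta}\varrho\omega/k$, by \eqref{par2}. Since $\delta<1$, we can take $\eps=\eps_n$ so small that $C_n\eps^{1-\delta}\le\eta^3$. Then, for $0\le t\le\eps^{-n}$,
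\begin{gather*}
\psi=I_0+\eta\cos\varphi+O(\eta^2+\eta\varrho),\qquad I_0=\psi_n^0+O(\eta),\\
\dot{\tilde x}_2=\frac{\eta\varrho\omega}k\big(\sin\psi\cos\varphi+O(\eta^2)\big),\qquad \dot\varphi=\omega+k\dot{\tilde x}_2=\omega\big(1+O(\eta\varrho)\big).
\end{gather*}
Consequently
\[
\dot{\tilde x}_2=\frac{\eta\varrho}k\,\dot\varphi\left[\sin I_0\cos\varphi+\eta\cos I_0\cos^2\varphi+O(\eta^2+\eta\varrho)\right],
\]
and integration gives
\[
\tilde x_2(t)-\tilde x_2(0)=\frac{\eta^2\varrho\omega t}{2k}\left[\cos\psi_n^0+O\Big(\eta+\varrho+\frac1{\eta\omega t}\Big)\right].
\]
Choose $\eta_0,\varrho_0$ small and $C$ large. If $|\cos\psi_n^0|\ge1/2$ and $t\ge C\eta^{-1}\eps^{-1/\theta}$, the bracket has modulus at least $1/4$. Thus
\[
|x(t)|\ge\eta^2v_nt/16-C_n\eps.
\]
Here $v_nt\succeq\eps^{1-H/\theta}\ge1$, so the last term is negligible for small $\eps_n$. By \eqref{par2} this is the required bound. It holds on the intersection of the independent events $\{V=\tilde U\}$, $\Omega_n$ and $\{|\cos\psi_n^0|\ge1/2\}$, whose probability is at least $\frac12\cdot\frac34\cdot\frac23=\frac14$. \qed

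\section{Proof of Theorem \ref{thm:rev}}\label{sec6}

\subsection{Forward and backward martingales}

Let $L^2_\zeta$ be the space of square integrable functions of $\zeta$. By (V3),
\[
P_tf:=\E[f(t,0)\,|\,\zeta]=\E[f(-t,0)\,|\,\zeta]=e^{-tS}f,\qquad t\ge0,\quad f\in L^2_\zeta,
\]
with a self-adjoint operator $S\ge0$. The spatial shifts, and hence the projections $\Pi$, preserve $L_\zeta^2$ and commute with $P_t$. By the spectral theorem
\begin{equation}\label{normt}
|f|_t^2:=\Big\|\int_0^tf(s,0)\,ds\Big\|_2^2\approx t\,\langle f,(t^{-1}+S)^{-1}f\rangle.
\end{equation}
In particular
\begin{equation}\label{mono}
|f|_t\preceq(t/T)^{1/2}|f|_T,\qquad 0<t\le T.
\end{equation}
The next estimate is of a well known type, cf.\ \cite{LZ,KLO}. We prove it by discretizing time, so that the generator of the Lagrangian process is not needed.

\begin{lemma}\label{lem:fb}
For $f\in L^2_\zeta$, $t>0$ and $\eps\ge0$,
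\[
\Big\|\sup_{s\le t}\Big|\int_0^sf\circ\Theta_{s'}\,ds'\Big|\Big\|_2\preceq|f|_t.
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $f\in L^2_\zeta$, so we may assume that $f$ has a bounded spectrum. Let $g:=(t^{-1}+S)^{-1}f$. Then $f=t^{-1}g+Sg$, and by \eqref{normt}
\[
\|g\|_2^2+t\langle g,Sg\rangle\approx|f|_t^2.
\]
The term $t^{-1}g$ contributes at most $\|g\|_2$. To treat $Sg$, let $h:=t/N$ with $N$ an integer, and
\[
D^\pm:=g(\pm h,0)-P_hg,\qquad B:=g-g(-h,0).
\]
We have $\|D^\pm\|_2^2=\|g\|_2^2-\|P_hg\|_2^2\le2h\langle g,Sg\rangle$. Expanding both sides one checks that
\begin{equation}\label{fb}
(g-P_hg)+(g-P_hg)\circ\Theta_h=D^++D^-\circ\Theta_h+\big[B(h,x(h))-B(h,0)\big].
\end{equation}

For $i\ge0$ and fixed $z$, the variable $D^+(ih,z)$ has zero conditional mean given $\zeta(s,0)$, $s\le ih$. It is smooth in $z$, and $x(ih)$ is measurable with respect to this $\sigma$-algebra. Therefore $(D^+\circ\Theta_{ih})_{i\ge0}$ is a sequence of martingale differences. By time reversal, so is $(D^-\circ\Theta_{-ih})_{i\ge0}$. Composing the latter with $\Theta_t$, we see that $D^-\circ\Theta_{jh}$, $j=N,N-1,\dots,1$, are martingale differences as well. Doob's inequality gives
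\begin{equation}\label{doob}
\Big\|\max_{j\le N}\Big|\sum_{0\le i<j}(D^++D^-\circ\Theta_h)\circ\Theta_{ih}\Big|\Big\|_2\preceq\big(t\langle g,Sg\rangle\big)^{1/2}.
\end{equation}

Now let $N\to\infty$. By \eqref{max1} the bracket in \eqref{fb} has $L^1$ norm $\preceq\eps h\|\nabla B\|_2=o(h)$. Also $h^{-1}(g-P_hg)\to Sg$ in $L^2$. Finally, $s\mapsto(Sg)\circ\Theta_s$ is continuous in $L^1$, again by \eqref{max1}. So the maximum in \eqref{doob} converges in probability to $2\sup_{s\le t}|\int_0^s(Sg)\circ\Theta_{s'}ds'|$. Fatou's lemma ends the proof.
\end{proof}

\subsection{The end of the proof}

Let $b:=\eps T^H$ and $L:=T^{1/(2\beta)}$, so that $\lambda=b/L$ and $T^{2H}=TL^{2\nu}$. Put
\[
\mathcal S^2:=\int\min\{1,b^2|k|^2\}\,\mu_T(dk),\qquad f:=\Pi(|k|\le1/b)V.
\]
Then $|V-f|_T\le\mathcal S$ and $b|\nabla f|_T\le\mathcal S$. We claim that
\begin{equation}\label{struct}
\E\sup_{t\le T}|e(t)|\preceq\eps\mathcal S.
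\end{equation}
The contribution of $V-f$ is $\preceq\eps\mathcal S$ by Lemma \ref{lem:fb}, used with the given $\eps$ and with $\eps=0$. For $f$, consider
\[
\mathcal E(t):=\Big\|\sup_{s\le t}\Big|\int_0^s\big[f(s',x(s'))-f(s',0)\big]ds'\Big|\Big\|_1,\qquad B_t:=\Big(\int_0^sf(s',0)\,ds'\Big)_{s\le t}.
\]
We view $B_t$ as a random element of $C([0,t];\R^d)$. Splitting the integral at time $t$ as in \eqref{double}, and using \eqref{max1}, we get
\[
\mathcal E(2t)\le2\mathcal E(t)+\|B_t(t,x(t))-B_t(t,0)\|_1\le2\mathcal E(t)+C\|x(t)\|_2\|\nabla B_t\|_2.
\]
For $t\le T$, Lemma \ref{lem:fb}, (V2) and \eqref{mono} give
\[
\|x(t)\|_2\preceq b\,(t/T)^H,\qquad\|\nabla B_t\|_2\preceq|\nabla f|_t\preceq(t/T)^{1/2}\mathcal S/b.
\]
Moreover $\mathcal E(t)=O(t^2)$ as $t\to0$, by \eqref{max1}. Iteration yields $\mathcal E(T)\preceq\mathcal S\sum_{n\ge1}2^{n(1/2-H)}\preceq\mathcal S$, and \eqref{struct} follows.

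It remains to show that $\mathcal S\preceq T^H\Lambda(\lambda)$. For $\lambda>1$ this is immediate from (V2). For $\lambda\le1$ write
\[
\mathcal S^2\le2b^2\int_0^{\min\{1,1/b\}}\xi\,\mu_T(|k|>\xi)\,d\xi+1_{\{b<1\}}\,b^2\int_{|k|>1}|k|^2\mu_T(dk).
\]
By (V2) and the substitution $s=L\xi$, the first term is
\[
\preceq T^{2H}\lambda^2\int_0^{1/\lambda}s\min\{1,s^{-2\nu}\}\,ds\approx T^{2H}\Lambda^2(\lambda).
\]
The second term is present only if $1\le L<1/\lambda$. It is then $\preceq b^2T=T^{2H}\lambda^2L^{2-2\nu}\le T^{2H}\Lambda^2(\lambda)$. This proves \eqref{rev1}. For the last assertion note that $\theta_0=(\alpha+2\beta-2)/(2\beta)$. \qed

\section{Proof of Theorem \ref{thm:herm}}\label{sec7}

\subsection{Proof of parts (i) and (ii)}

Let $F^{(n)}$ and $V^{(n)}$ be the projections of $F(u)$ and $V$ onto the $n$-th chaos, $n\ge m$, and let $w_n:=\|F^{(n)}\|_2^2$. The function $F$ is in the domain of every power of the Ornstein--Uhlenbeck operator, so $\sum_nn^qw_n<\infty$ for all $q$. The spectrum of $F^{(n)}$ lies in a ball of radius $Cn$. Hence the spectral measure of $V$ has all moments, and (V1) follows.

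Let $\rho(t):=\int\phi(s)\phi(s+t)ds$. Then $|\rho|\le1$ and $\rho\in L^1(\R)$. On an auxiliary probability space, with probability $\mathsf P$ and expectation $\mathsf E$, let $k_1,k_2,\dots$ be i.i.d.\ with a density proportional to $a(|k|)|k|^{2(1-\alpha)/m-d}$. By Mehler's formula
\[
\E\big[F^{(n)}(t,x)\cdot F^{(n)}(0,0)\big]=w_n\,\mathsf E\prod_{i=1}^ne^{\ii k_i\cdot x}\rho\big(r(|k_i|)t\big).
\]
Let $\xi_n:=\max_{i\le n}|k_i|$. Since $\Gamma(k)$ is a contraction, the measure $\mu_t^{(n)}$ associated with $V^{(n)}$ satisfies
\[
\mu_t^{(n)}(dk)\preceq w_n\,\mathsf E\big[\min\{t^2,t\xi_n^{-2\beta}\};\ k_1+\dots+k_n\in dk\big],
\]
uniformly in $n$. We have $\mathsf P(\xi_n\le\xi)\le\mathsf P(\xi_m\le\xi)\preceq\xi^{2-2\alpha}$. Also, $|k_1+\dots+k_n|>\xi$ implies $\xi_n>\xi/n$. Summing over dyadic ranges of $\xi_n$, we get
\[
\mu_t^{(n)}(\R^d)\preceq w_nt^{2H},\qquad\mu^{(n)}_t(|k|>\xi)\preceq w_n\,t\,(n/\xi)^{2\nu},\qquad\int_{|k|>1}|k|^2\mu_t^{(n)}(dk)\preceq w_n\,t\,n^{2+2\nu}.
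\]
Summation over $n$ gives (V2).

The limit of $Y_T$ is found by the method of Dobrushin--Major \cite{DM} and Taqqu \cite{T}. For $n>m$ we have $\mathsf P(\xi_n\le\xi)\le\mathsf P(\xi_{m+1}\le\xi)\preceq\xi^{2-2\alpha'}$, with some $\alpha'\in(1-\beta,\alpha)$. Thus $\sum_{n>m}\mu_t^{(n)}(\R^d)=o(t^{2H})$ as $t\to\infty$, and only $V^{(m)}$ contributes to the limit.

Let $L:=T^{1/(2\beta)}$ and $r_T(\xi):=Tr(\xi/L)$. By the scaling of white noise and the identity $L^{\alpha-1}=T^{H-1}$, the $m$-th chaos component of $Y_T$ has the law of the process \eqref{X} with $E_\infty$ replaced by
\[
E_T(s,k):=\phi\big(r_T(|k|)s\big)\sqrt{r_T(|k|)\,a(|k|/L)}\;|k|^{\frac{1-\alpha}m-\frac d2}.
\]
For each $k\ne0$ we have $E_T(\cdot,k)\to E_\infty(\cdot,k)$ in $L^2(\R)$. So for fixed $t$ and almost all $k_1,\dots,k_m$, the kernels converge in $L^2(ds_1\cdots ds_m)$. Their squared norms are bounded by
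\[
C(t)\min\big\{1,(\max_i|k_i|)^{-2\beta}\big\}\prod_{i=1}^m|k_i|^{2(1-\alpha)/m-d},
\]
which is integrable because $0<1-\alpha<\beta$. By dominated convergence the multiple integrals converge in $L^2$. Together with tightness, this shows that $Y_T$ converges in law to $X$. Part (i) now follows from Theorem \ref{thm:main}.

Under \eqref{OU} the Fourier modes of $u$ have the time correlation $e^{-r(|k|)|t|/2}$. So $u(t,\cdot)$ is a reversible Ornstein--Uhlenbeck process in $C(\R^d;\R^J)$, and (V3) holds with $\zeta=u(0,\cdot)$. Part (ii) follows from Theorem \ref{thm:rev}. \qed

\subsection{Proof of part (iii)}

We use hypercontractivity \cite[Chapter 5]{J}. If the components of a random vector $\Xi$ are sums of multiple integrals of order at most $m$, then $\|\Xi\|_q\le C(q,m)\|\Xi\|_2$. By the Paley--Zygmund inequality it follows that
\begin{equation}\label{PZ}
\bbP\big(|\Xi|\ge\|\Xi\|_2/2\big)\ge c(m)>0.
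\end{equation}

\emph{Upper bound.} The $m$-th chaos contains $V$ and is preserved by the shifts, by $\Pi$ and by $P_t$. So if $f$ in Lemma \ref{lem:fb} belongs to it, then so do $g$ and $D^\pm$. Use the Burkholder--Davis--Gundy and Minkowski inequalities in \eqref{doob}. This gives the lemma, for such $f$, with any $L^q$ norm on the left hand side. The proof of \eqref{struct} can then be repeated with $\|\cdot\|_q$ in the definition of $\mathcal E$, using \eqref{max1} with $p=q$. We obtain $\|\mathcal D\|_q\preceq\Lambda(\lambda)$.

\emph{Lower bound.} Let $t:=T/2$ and $b:=\eps T^H\ge1$, and suppose that $L\ge1/\xi_0$. Let $\mathcal F$ be generated by the noise up to time $t$. By \eqref{OU}, $x(t)$ is $\mathcal F$-measurable. Conditionally on $\mathcal F$, the difference $A_t(t,z)-A_t(t,0)$ is a sum of multiple integrals of order at most $m$ with respect to the noise after time $t$. The term of order $m$ has a deterministic kernel. With $k:=k_1+\dots+k_m$ and $r_i:=r(|k_i|)$, its second moment is
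\begin{multline*}
\Sigma(z)=m!\int|e^{\ii k\cdot z}-1|^2\sum_{\bf j}|\Gamma(k)c_{\bf j}|^2\left\{\int_0^t\!\!\int_0^t\prod_{i=1}^me^{-r_i|s-s'|/2}\big(1-e^{-r_i\min\{s,s'\}}\big)\,ds\,ds'\right\}\\
\times\prod_{i=1}^ma(|k_i|)|k_i|^{2(1-\alpha)/m-d}\,dk_i.
\end{multline*}

Let $1/L\le\xi\le\xi_0$, and consider the region where $\xi<|k_i|\le2\xi$ for all $i$. Restricting to $s,s'\ge t/2$, we see that the expression in braces is $\succeq T\xi^{-2\beta}$ there. So this region contributes $\succeq T\xi^{-2\nu}h(\xi z)$, where
\[
h(z):=\int_{1<|k_1|,\dots,|k_m|\le2}|e^{\ii k\cdot z}-1|^2\sum_{\bf j}|\Gamma(k)c_{\bf j}|^2\,dk_1\cdots dk_m.
\]
Since $d\ge2$, the sum over ${\bf j}$ is positive almost everywhere. Hence the continuous function $h$ is positive for $z\ne0$ and has a positive definite Hessian at $0$. By the Riemann--Lebesgue lemma it has a positive limit at infinity. Thus $h(z)\succeq\min\{1,|z|^2\}$. Summing over $\xi=2^j/L$, we get for $|z|\succeq b$
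\begin{equation}\label{low}
\Sigma(z)\succeq T^{2H}\sum_{1\le2^j\le\xi_0L}2^{-2j\nu}\min\{1,4^j\lambda^2\}\succeq T^{2H}\Lambda^2(\lambda).
\end{equation}
The last step uses $\xi_0L\ge\max\{1,\xi_0/\lambda\}$.

The region $\xi=1/L$ alone gives $4\|A_t\|_2^2\ge\Sigma(z)\succeq T^{2H}$ for $|z|\ge L$. By \eqref{PZ} there is therefore $c_1>0$ with $\bbP(|y(t)|\ge2c_1b)\ge2c_1$. If $\bbP(|e(t)|\ge c_1b)\ge c_1$, we are done, because $\Lambda\le1$. Otherwise $\bbP(|x(t)|\ge c_1b)\ge c_1$. On this event apply \eqref{low} and \eqref{PZ}, conditionally on $\mathcal F$, with $z=x(t)$. The substitution is legitimate since the field is smooth in $z$. We obtain
\[
\bbP\big(\eps|\Delta_t|\ge c_2b\Lambda(\lambda)\big)\ge c_2
\]
for some $c_2>0$. By \eqref{double}, one of $|e(T)|$, $|e(t)|$, $|e(t)\circ\Theta_t|$ is at least $c_2b\Lambda(\lambda)/3$ with probability at least $c_2/3$. The last two have the same law, and $\mathcal D=b^{-1}\sup_{s\le T}|e(s)|$. This gives the lower bound in probability, and hence in $L^q$. \qed

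\end{document}
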